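\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ric}{\mathrm{Ric}}
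\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\AST}{A_{\mathrm{ST}}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\newenvironment{enum}{\begin{enumerate}[i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[An isoperimetric problem in space-time]{An isoperimetric problem in space-time and STCMC foliations without a slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foliations by surfaces of constant space-time mean curvature (STCMC) are usually constructed inside a chosen hypersurface, and small ones depend on this choice at leading order. We remove the choice by studying an isoperimetric problem in which the hypersurface is varied together with its boundary. The boundaries of its solutions are STCMC surfaces, and we prove Lorentzian versions of the theorems of Alexandrov, Ye and Huisken--Yau for them. In Minkowski space all solutions are round balls. In the presence of matter, regularly centered small solutions are at rest with respect to the matter and concentrate only where its rest energy density is spatially critical. Near a non-degenerate such point they are unique and foliate a space-time neighborhood of a curve. There is a corresponding result in vacuum. In an isolated system, large solutions exist in the rest frame and recover the mass and the foliation of Cederbaum and Sakovich. In weak fields a solution of any radius is centered at the center of mass of the matter it encloses. This answers a question of Metzger and Pe\~nuela Diaz.
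\end{abstract}

\maketitle

\section{Introduction and Results}

A geometric way to locate the center of a gravitating system is to surround it by a distinguished family of spheres. For time symmetric data the isoperimetric problem provides such spheres, namely those of constant mean curvature (CMC). In Euclidean space the closed embedded CMC surfaces are round, by Alexandrov's theorem, and they can be centered anywhere. Curvature breaks this symmetry. Huisken and Yau \cite{HY} showed that large CMC spheres foliate the end of an isolated system and define its center of mass. Ye \cite{Ye} showed that small ones foliate a punctured neighborhood of each non-degenerate critical point of the scalar curvature, that is, of the energy density. The aim of this paper is to obtain this picture in space-times without symmetry and without a preferred slicing.

\subsection*{STCMC surfaces in a given slice}
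Let $\Sigma$ be a closed hypersurface in an initial data set with second fundamental form $k$. Denote its mean curvature by $H$ and let $P=\tr_\Sigma k$. Metzger \cite{Met} foliated asymptotically flat ends by surfaces of constant expansion $H\pm P$. Cederbaum and Sakovich \cite{CS} used surfaces of constant space-time mean curvature $\sqrt{H^2-P^2}$ (STCMC) and obtained a center of mass which moves like a free particle. See \cite{CM} for a survey, and \cite{KW,Ten} for light cones and hyperboloidal slices.

Metzger and Pe\~nuela Diaz \cite{MP} studied small STCMC spheres in an $(n+1)$-dimensional initial data set. They proved that regularly centered ones concentrate only at zeros of the $1$-form
\begin{equation}\label{eq:AST}
\begin{split}
\AST=\frac n2\, d\,\Sc+\frac1{n+5}\Big[&d|k|^2+\frac{(n+1)(n+5)+1}{2}\,d(\tr k)^2\\
&+4\diver(k^2)-2(n+4)\diver(\tr k\cdot k)\Big],
\end{split}
\end{equation}
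and they constructed foliations at non-degenerate zeros under a smallness condition. They were looking for a physical quantity, in analogy with the small sphere limit of quasi-local energy, but found no interpretation of $\AST$. They asked whether every reasonable definition of the center of mass by surfaces concentrates at the zeros of $\AST$.

The difficulty is that the STCMC condition is one equation for a surface of codimension two. The slice supplies the second equation, and for small spheres its influence is decisive. We show in Proposition~\ref{prop:gauge} that $\AST(p)$ takes every possible value among the slices through $p$ with a given normal. To obtain a statement about the space-time, the slice has to become an unknown.

\subsection*{An isoperimetric problem in space-time}
Let $(N,g)$ be a smooth time oriented Lorentzian manifold of dimension $n+2\ge4$. Its Einstein tensor $G$ plays the role of the stress-energy tensor. A \emph{domain} is a compact, connected, immersed spacelike hypersurface $\Omega$ with non-empty smooth boundary $\Sigma$. We write $\nn$ for its future unit normal, $k=\nabla\nn$ for its second fundamental form, $\nu$ for the outward unit normal of $\Sigma$ in $\Omega$, and $B$ for the second fundamental form of $\Sigma$ in $\Omega$. Thus $H=\tr B$ and $P=\tr_\Sigma k$.

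We look for critical points of the area $|\Sigma|$ under all space-time variations $\xi$ of $\Omega$ that preserve the volume $|\Omega|$ and satisfy $\int_\Sigma g(\xi,\nn)=0$. The last condition says that on average the boundary is not moved in time. If $H\not\equiv0$, the Euler--Lagrange equations are the following, see Section~\ref{sec:prelim}.

\begin{definition}
A domain is \emph{balanced} if $\tr k=0$ in $\Omega$ and both $H$ and $P$ are constant on $\Sigma$.
\end{definition}

This is a free boundary problem for maximal hypersurfaces. The boundary of a balanced domain has both expansions $H\pm P$ constant, and so it is an STCMC surface in every slice that contains it. A region with CMC boundary in a time symmetric slice is balanced. Our first result needs no assumption on topology, convexity or embeddedness.

\begin{maintheorem}\label{thm:A}
Every balanced domain in Minkowski space is a round ball in a spacelike hyperplane.
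\end{maintheorem}

\subsection{Results for small spheres}
Let $\omega=|\IS^n|$. An \emph{observer} is a future unit timelike vector. We consider two situations at a point $p\in N$. In each we define a function $\cW$ on observers near $p$ and two constants $q$ and $\kappa$.
\begin{itemize}
\item[(M)] \emph{Matter.} $G(\ell,\ell)>0$ for all null vectors $\ell\neq0$ at $p$. We set
\[
\cW(u)=G(u,u),\qquad q=2,\qquad \kappa=\frac{\omega}{(n+1)(n+3)}.
\]
\item[(V)] \emph{Vacuum.} $n=2$, $\Ric=0$ near $p$, and the Weyl tensor at $p$ is algebraically general (Petrov type I). With $\cE$ and $\cB$ its electric and magnetic parts relative to $u$, we set
\[
\cW(u)=3|\cE|^2+4|\cB|^2,\qquad q=4,\qquad \kappa=\frac{\pi}{315}.
\]
\end{itemize}
At each point near $p$ the function $\cW$ has a unique critical observer $\bar u$, which is a non-degenerate minimum (Lemma~\ref{lem:observer}). Let $\rho=\cW(\bar u)$. In case (M), $\bar u$ is the Landau--Lifshitz velocity of the matter and $\rho$ is its rest energy density. In case (V), $\bar u$ is the observer who measures the least Bel--Robinson energy $|\cE|^2+|\cB|^2$.

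\begin{definition}
Let $D\rho=d\rho+\bar u(\rho)\,g(\bar u,\cdot)$ be the spatial part of $d\rho$. We call $p$ a \emph{center} if $D\rho(p)=0$. A center is \emph{non-degenerate} if the bilinear form $\nabla D\rho(p)$ is non-degenerate on $\bar u^\perp$.
\end{definition}

\begin{maintheorem}[Local foliation]\label{thm:B}
Assume \textup{(M)} or \textup{(V)} and let $p$ be a non-degenerate center. There is a neighborhood $U\subset N$ of $p$ in which the centers form a smooth curve $\Gamma(s)$, $|s|<s_0$, transverse to $\bar u^\perp$. There is a smooth family of embedded balanced balls $\Omega_{s,r}$, $0<r<r_0$, with $H=n/r$, whose boundaries $\Sigma_{s,r}$ foliate $U\setminus\Gamma$. As $r\to0$ the ball $\Omega_{s,r}$ shrinks to $\Gamma(s)$, its normal tends to $\bar u$, and
\begin{equation}\label{eq:deficit}
|\Sigma_{s,r}|-H|\Omega_{s,r}|=r^n\Big(\frac{\omega}{n+1}-\kappa\rho\, r^q+\cO(r^{q+2})\Big),\qquad
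P=-\frac\kappa\omega\,\bar u(\rho)\,r^q+\cO(r^{q+2}),
\end{equation}
where $\rho$ and $\bar u(\rho)$ are evaluated at $\Gamma(s)$.
\end{maintheorem}

No smallness condition is needed. For instance, the world line of a non-degenerate density peak of a star is surrounded by a canonical two-parameter family of spheres, as it would be in spherical symmetry. For the converse we use a covariant form of Ye's regularity condition \cite[Definition 1.1]{Ye}.

\begin{definition}\label{def:regular}
Let $\Omega_j$ be domains with intrinsic diameters $d_j$. The sequence is \emph{regularly centered at $p$} if there are $q_j\in\Omega_j$ such that the vectors $d_j\nn(q_j)$ converge in $TN$ to the zero vector at $p$, and
\[
\sup_j\ d_j\Big(\sup_{\Omega_j}|k|+\sup_{\Sigma_j}|B|\Big)<\infty .
\]
\end{definition}

This allows the normals to become null in the limit.

\begin{maintheorem}[Nonexistence and uniqueness]\label{thm:C}
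Let $\Omega_j$ be balanced domains regularly centered at $p$. Assume either \textup{(M)}, or that \textup{(V)} holds and the vectors $\nn(q_j)$ are bounded.
\begin{enum}
\item The point $p$ is a center and $\nn(q_j)\to\bar u(p)$.
\item If $p$ is non-degenerate, then for large $j$ the domain $\Omega_j$ is one of the $\Omega_{s,r}$.
\end{enum}
\end{maintheorem}

\subsection{Results on the center of mass}
We next consider large spheres in an isolated system.

\begin{definition}\label{def:AF}
Let $n=2$ and $\frac12<\tau\le1$. Let $M\subset N$ be a connected spacelike hypersurface without boundary which is the union of a compact set and an end $\{x\in\R^3:|x|>R_0\}$. Let $\sigma>0$ be a smooth function on $M$ equal to $|x|$ on the end. We say that $N$ is \emph{asymptotically flat of order $\tau$ around $M$} if a neighborhood of $M$ can be identified with $\{(t,x)\in\R\times M:|t|<\theta\sigma(x)\}$ for some $\theta>0$, so that $M=\{t=0\}$, $\partial_t$ is future timelike along $M$, and over the end
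\[
\partial^I(g-\eta)=\cO(|x|^{-\tau-|I|})\quad\text{for all multi-indices }I,\qquad G=\cO(|x|^{-2-2\tau}).
\]
Here $\eta$ is the Minkowski metric.
\end{definition}

\begin{maintheorem}[Foliation at infinity]\label{thm:D}
Let $N$ be asymptotically flat of order $\tau$ around a maximal hypersurface $M$ on which $\Ric(\nn,\nn)\ge0$. Assume that $M$ has ADM energy $m\ne0$ and vanishing ADM momentum, and fix $o\in M$. Then there is a smooth family of balanced domains $\Omega_r\ni o$, $r>r_0$, with $H=2/r$, which converge to $M$ on compact sets and have the following properties.
\begin{enum}
\item The boundaries $\Sigma_r$ are spheres which foliate a spacelike hypersurface $M'$.
\item $\displaystyle\lim_{r\to\infty}\frac{2}{|\Sigma_r|}\Big(|\Omega_r|-\frac{|\Sigma_r|^{3/2}}{6\sqrt\pi}\Big)=m$.
\item If $\tau>\frac34$, then $M'$ is an asymptotically Euclidean end of energy $m$, and the $\Sigma_r$ are the leaves of its Cederbaum--Sakovich foliation. In particular their coordinate centers converge to the STCMC center of mass of $M'$ whenever this exists.
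\end{enum}
\end{maintheorem}

For the existence of maximal hypersurfaces see \cite{Bar,BCO}. The expression in ii) is that of Huisken's isoperimetric mass \cite{Hui,FST}.

The last theorem explains how the two regimes are related. Let $g_\eps$ be a smooth family of Lorentzian metrics on $\R^{n+2}$ with $g_0=\eta$ and Einstein tensors $\eps T+\cO(\eps^2)$. Given a round ball in Minkowski space, choose inertial coordinates in which it is $\{t=0,|x|\le r\}$ and consider the conditions
\begin{equation}\label{eq:moments}
\int_{|x|\le r}x^i\,T_{00}\,dx=0,\qquad \int_{|x|\le r}\big((r^2-|x|^2)T_{0i}+2x^ix^jT_{0j}\big)\,dx=0 .
\end{equation}
They say that the center of the ball is the center of mass of the enclosed matter, and that a weighted momentum of this matter vanishes. We call a solution non-degenerate if the left hand sides have invertible derivative with respect to the normal and the center of the ball, the center being varied in a fixed spacelike hyperplane.

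\begin{maintheorem}[Weak fields]\label{thm:E}\
\begin{enum}
\item If balanced domains of $g_{\eps_j}$, $0\ne\eps_j\to0$, converge smoothly to a domain, then the limit is a round ball satisfying \eqref{eq:moments}. Every non-degenerate solution of \eqref{eq:moments} is such a limit.
\item Let $T=\varrho(x)\,dt^2$, where $\varrho\geq0$ is smooth, compactly supported and not identically zero, and $e^{a|x|^2}\varrho$ is log-concave for some $a>0$. Let $R>\diam\supp\varrho$. For small $\eps>0$ there is a smooth family of balanced domains of $g_\eps$ with $H=n/r$, $0<r\le R$. As $r\to0$ they shrink to a center of $g_\eps$ within $\cO(\eps)$ of the maximum point of $\varrho$ in $\{t=0\}$. For $r\ge\diam\supp\varrho$ they are $\cO(\eps)$-close to the ball of radius $r$ around the Newtonian center of mass $\int x\varrho\big/\int\varrho$.
\end{enum}
\end{maintheorem}

Balanced domains therefore give a definition of the center of mass by surfaces whose small sphere limit is governed by $D\rho$. By Proposition~\ref{prop:gauge}, $\AST$ need not vanish at a center, so the question of \cite{MP} has a negative answer as posed. The physical quantity sought there does exist, and in matter it is the spatial gradient of the rest energy density.

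\subsection*{Related work}
Morgan and Salavessa \cite{MS} studied the Riemannian problem of making area stationary at fixed volume of a spanning minimal surface. The equations with $P=0$ also appear for relativistic membranes with massive edges \cite{CG}. Jacobson \cite{Jac} related the area deficit of a ball at fixed volume to its energy content. Formula \eqref{eq:law1} below is his first law of causal diamonds. Jacobson, Senovilla and Speranza \cite{JSS} computed areas and volumes of deformed geodesic balls in vacuum, and our vacuum expansion can also be derived from their formulas.

Gittel, Jezierski and Kijowski \cite{GJK} constructed, for metrics near the Minkowski metric, an eight-parameter family of slicing independent ``rigid'' spheres. These are defined through the length of the mean curvature vector and the torsion of the normal bundle, with the dipole parts left free, so that no center is selected. A related condition on the torsion defines the time flat surfaces of \cite{BJ}. Alexandrov theorems in Minkowski space for other curvature conditions are proved in \cite{WWZ,HMR}. Pe\~nuela Diaz \cite{PD} interprets the STCMC equation variationally, using variations in the direction of the mean curvature vector. The use of a reduced area functional goes back to Pacard and Xu \cite{PX} for small CMC spheres, and it is applied at infinity in \cite{EK}. We are not aware of earlier existence or uniqueness theorems for balanced domains in space-times without symmetry.

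\section{Preliminaries}\label{sec:prelim}

For a vector field $\xi$ along a domain let $\xi^\perp=-g(\xi,\nn)$. The first variations of volume and area are
\begin{equation}\label{eq:var}
\begin{split}
\delta|\Omega|&=\int_\Omega\diver_\Omega\xi=\int_\Omega\xi^\perp\tr k+\int_\Sigma g(\xi,\nu),\\
\delta|\Sigma|&=\int_\Sigma\diver_\Sigma\xi=\int_\Sigma\big(H\,g(\xi,\nu)+P\,\xi^\perp\big).
\end{split}
\end{equation}
A domain is critical for our problem if and only if $\delta|\Sigma|=\lambda\,\delta|\Omega|+\mu\int_\Sigma\xi^\perp$ for two constants $\lambda,\mu$ and all $\xi$. This means $H=\lambda$, $\lambda\tr k=0$ and $P=\mu$, as claimed in the introduction.

Indices $i,j,l$ run from $1$ to $n+1$, and $a$ runs from $0$ to $n+1$. Let $\IB\subset\R^{n+1}$ be the closed unit ball, $\IS=\IS^n$ its boundary, and $\hat x=x/|x|$. Fix $\alpha\in(0,1)$ and a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ near $1$. For small $w=(f,\varphi)\in C^{2,\alpha}(\IB)\times C^{2,\alpha}(\IS)$ define
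\[
X_w:\IB\to Z:=\{|t|\le1,\ |x|\le2\},\qquad X_w(x)=\big(f(x),\ x+\chi(|x|)\varphi(\hat x)\hat x\big).
\]
Every domain smoothly close to $\{0\}\times\IB$ is the image of exactly one $X_w$. For a metric $\eta+h$ on $Z$ we regard $K=\tr k$, $P$, $H$ and
\[
\cF=|\Sigma|-n|\Omega|
\]
as functions of $(h,w)$. A prime denotes the linearization at $(0,0)$. For $h=0$ we have
\begin{equation}\label{eq:flatlin}
K'=\Delta f,\qquad P'=\Delta_\IS f+n\,\partial_\nu f,\qquad H'=-(\Delta_\IS+n)\varphi,\qquad\cF'=0 .
\end{equation}

\begin{lemma}\label{lem:laws}
Let $G'=G'(h)$ be the linearized Einstein tensor, evaluated on $\{t=0\}$. For all $h$ and $w$,
\begin{align}
\cF'&=-\frac12\int_\IB(1-|x|^2)\,G'_{00},\label{eq:law1}\\
\int_\IS x^iH'&=-\int_\IB x^i\,G'_{00},\label{eq:law2}\\
\int_\IS x^iP'-n\int_\IB x^iK'&=-\frac12\int_\IB\big((1-|x|^2)G'_{0i}+2x^ix^jG'_{0j}\big).\label{eq:law3}
\end{align}
\end{lemma}

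\begin{proof}
By \eqref{eq:flatlin} and Green's formula the left hand sides do not depend on $w$, so let $w=0$. Put $\Pi_{ij}=k'_{ij}-K'\delta_{ij}$. The linearized constraint equations are
\begin{equation}\label{eq:constraints}
2G'_{00}=\partial_i\partial_jh_{ij}-\Delta h_{ii},\qquad G'_{0i}=\partial_j\Pi_{ij}.
\end{equation}
Two integrations by parts give
\[
\int_\IB(1-|x|^2)G'_{00}=n\int_\IB h_{ii}-\int_\IS(h_{ii}-h_{ij}x^ix^j)=-2\cF',
\]
which is \eqref{eq:law1}. Now translate the ball in the direction $\partial_i$. By \eqref{eq:var} the derivative of $\cF'$ is $\int_\IS x^iH'$. By \eqref{eq:law1} it is also $-\frac12\int_\IB(1-|x|^2)\partial_iG'_{00}$. This proves \eqref{eq:law2}.

The vector field $Y=\frac12(1-|x|^2)\partial_i+x^ix^j\partial_j$ equals $x^i\nu$ on $\IS$, and its symmetrized derivative is $x^i$ times the identity. Since $\Pi(\nu,\nu)=-P'$ and $\tr\Pi=-nK'$, the divergence theorem for $\Pi(Y,\cdot)$ gives \eqref{eq:law3}.
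\end{proof}

We first solve the equations up to a finite dimensional error.

\begin{lemma}\label{lem:reduction}
For every $h$ near $0$ in $C^{10}(Z)$ there is a unique $(w,\mu,b,c)$ near $0$, with $\mu\in\R$ and $b,c\in\R^{n+1}$, such that
\begin{equation}\label{eq:projected}
K=0,\qquad P=\mu+b\cdot x,\qquad H=n+c\cdot x,\qquad \int_\IS f=\int_\IS x^if=\int_\IS x^i\varphi=0 .
\end{equation}
It is a $C^2$ function of $h$. If $h$ is smooth and depends smoothly on finitely many parameters, the same is true of the solution.
\end{lemma}

\begin{proof}
The linearization in the unknowns is
\begin{equation}\label{eq:L}
(f,\varphi,\mu,b,c)\mapsto\big(\Delta f,\ \Delta_\IS f+n\partial_\nu f-\mu-b\cdot x,\ -(\Delta_\IS+n)\varphi-c\cdot x\big),
\end{equation}
with values in $C^\alpha(\IB)\times C^\alpha(\IS)^2$. Its principal part consists of the Laplacian on $\IS$, acting on $f|_\IS$ and $\varphi$, and the Dirichlet problem for $f$. The number of multipliers equals the number of side conditions. Hence \eqref{eq:L} is Fredholm of index zero. On harmonic polynomials of degree $d$ the operator $\Delta_\IS+n\partial_\nu$ is multiplication by $-d(d-1)$, and $\Delta_\IS+n$ is multiplication by $-(d-1)(d+n)$. So an element of the kernel has $\mu=0$, $b=c=0$, $f$ affine and $\varphi$ linear, and it vanishes by the side conditions. The implicit function theorem applies. Smoothness follows by using Schauder theory alternately on $\IS$ and for the Dirichlet problem.
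\end{proof}

Let $e=(e_0,\dots,e_{n+1})$ be an orthonormal frame at $p\in N$ with $e_0=u$ an observer. Define
\[
\Phi_{r,e}(t,x)=\exp_p\big(r(te_0+x^ie_i)\big),\qquad h_{r,e}=r^{-2}\Phi_{r,e}^*g-\eta .
\]
Whenever Lemma~\ref{lem:reduction} applies to $h_{r,e}$ we obtain a domain $\Omega(r,e)=\Phi_{r,e}(X_w(\IB))$, multipliers $\mu,b,c$, and a number $F(r,e)=\cF(h_{r,e},w)$. By rotational symmetry, $\Omega(r,e)$ and $F(r,e)$ depend only on $r$ and $u$. The domain $\Omega(r,e)$ is balanced if and only if $b=c=0$. In that case it has $H=n/r$ and $P=\mu/r$ with respect to $g$.

\subsection{Sketch of the method}
It remains to solve $b=c=0$ by moving and boosting the ball. By Lemma~\ref{lem:laws}, $c$ and $b$ are to first order the moments in \eqref{eq:moments}. For a small ball these moments reduce to the gradient of the energy density and to the momentum density. For a large ball the system looks like a point mass, and they reduce to its position and velocity. For a small ball in vacuum the moments vanish. There we use that $(\mu,b,c)$ is essentially the gradient of $F$, so that only the scalar $F$ has to be expanded to second order in the curvature. Uniqueness follows from Theorem~\ref{thm:A} by a blow-up argument.

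\section{Construction of the Local Foliation}\label{sec:local}

\begin{lemma}\label{lem:observer}
Assume \textup{(M)} or \textup{(V)}. At each point near $p$ the function $\cW$ has exactly one critical observer $\bar u$. It is a non-degenerate minimum, and hence depends smoothly on the point.
\end{lemma}

\begin{proof}
Both conditions are open, so it suffices to consider $p$. In case (M), $G(u,u)\to\infty$ as $u$ leaves compact sets. So there is a minimum $\bar u$, and $G(\bar u,\cdot)$ vanishes on $\bar u^\perp$. For a unit vector $V\perp\bar u$,
\begin{equation}\label{eq:boostG}
\cW(\cosh\beta\,\bar u+\sinh\beta\,V)=\cW(\bar u)+\sinh^2\!\beta\ G(\bar u+V,\bar u+V),
\end{equation}
which proves the claim.

In case (V) the complex symmetric matrix $\cQ=\cE+i\cB$ has three distinct eigenvalues, and the Lorentz group acts on it by conjugation with $SO(3,\mathbb C)$. We have $\cW=\frac72|\cQ|^2-\frac12\operatorname{Re}\tr\cQ^2$, and the last term does not depend on the observer. A boost of rapidity $\beta$ acts by conjugation with $e^{\beta A}$, where $A\neq0$ is Hermitian and antisymmetric. In a unitary eigenbasis of $A$, with eigenvalues $\lambda_i$, the squared norm of the boosted matrix is $\sum|\cQ_{ij}|^2e^{2\beta(\lambda_i-\lambda_j)}$. Its second derivative is positive unless $[A,\cQ]=0$. In that case $A$ would be a polynomial in $\cQ$ and thus symmetric, which is impossible. So $\cW$ has positive definite Hessian on the hyperbolic space of observers. Finally, $\cQ$ can be diagonalized by $SO(3,\mathbb C)$, and for diagonal $\cQ$ the first derivative $2\operatorname{Re}\tr(A[\cQ,\cQ^*])$ vanishes.
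\end{proof}

In the rest of this section the frame $e$ ranges over a compact set. The components of $h_{r,e}$ at $(t,x)$ are those of $g-\eta$ in normal coordinates at $(rt,rx)$. Hence $h_{r,e}$ extends smoothly to $r\le0$, and $h_{r,e}$, $w$, $\mu$, $b$, $c$ are all $\cO(r^2)$. Replacing $r$ by $-r$ amounts to pulling back by $(t,x)\mapsto(-t,-x)$. This replaces $H(x)$ by $H(-x)$ and $P(x)$ by $-P(-x)$. By uniqueness in Lemma~\ref{lem:reduction},
\begin{equation}\label{eq:parity}
F\text{ and }b\text{ are even in }r,\qquad \mu\text{ and }c\text{ are odd in }r .
\end{equation}
The expansions below are Taylor expansions of smooth functions of $(r,e)$, so they may be differentiated.

\begin{lemma}\label{lem:F}
In both cases $F(r,e)=\dfrac{\omega}{n+1}-\kappa\,r^q\,\cW(u)+\cO(r^{q+2})$.
\end{lemma}

\begin{proof}
We have $G'_{00}(h_{r,e})=r^2G(u,u)+\cO(r^3)$ and $\frac12\int_\IB(1-|x|^2)=\frac{\omega}{(n+1)(n+3)}$. So case (M) follows from \eqref{eq:law1} and \eqref{eq:parity}.

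In case (V) let $p$ denote the base point of $e$ and consider the hypersurface $M=\exp_p(u^\perp)$. The $x^i$ are normal coordinates on $M$, and the second fundamental form of $M$ satisfies $k_{ij}(x)x^ix^j=0$. Thus $k$ and the total symmetrization of $\nabla k$ vanish at $p$. The Codazzi equation then gives, at $p$,
\[
\nabla_lk_{ij}=\pm\tfrac13(\epsilon_{lim}\cB_{mj}+\epsilon_{ljm}\cB_{mi}),\qquad d\tr k=0,\qquad|\nabla k|^2=\tfrac23|\cB|^2 .
\]
By the Gauss equation $\Sc_M=|k|^2-(\tr k)^2$, and at $p$ we have
\[
\Sc_M=0,\qquad\Delta\Sc_M=\tfrac43|\cB|^2,\qquad|\Ric_M|^2=|\cE|^2,\qquad|\mathrm{Rm}_M|^2=4|\cE|^2 .
\]
According to Gray \cite{Gray}, geodesic balls around a point of a $3$-manifold at which $\Sc=0$ have volume $V(r)=\frac{4\pi}3r^3(1+\beta r^4+\cO(r^6))$, where
\[
\beta=\frac{8|\Ric|^2-3|\mathrm{Rm}|^2-18\Delta\Sc}{360\cdot5\cdot7}.
\]
For $M$ this gives $\beta=-(|\cE|^2+6|\cB|^2)/3150$. Therefore
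\begin{equation}\label{eq:F0}
\cF(h_{r,e},0)=\frac1{r^2}\frac{dV}{dr}-\frac{2V}{r^3}=\frac{4\pi}3-\frac{2\pi}{945}\big(|\cE|^2+6|\cB|^2\big)r^4+\cO(r^6).
\end{equation}
For $w=0$ the rescaled ball has $K=\cO(r^3)$, $P=\cO(r^3)$ and $H=2-\frac13r^2\Ric_M(x,x)+\cO(r^3)$. The function $\Ric_M(x,x)$ is a spherical harmonic of degree two. By \eqref{eq:flatlin} the solution of \eqref{eq:projected} is therefore
\[
f=\cO(r^3),\qquad\varphi=\tfrac1{12}r^2\,\Ric_M(x,x)+\cO(r^3).
\]
Along the path $sw$, $0\le s\le1$, we have $H-2=-\frac13(1-s)r^2\Ric_M(x,x)+\cO(r^3)$. Integrating \eqref{eq:var} in $s$ yields
\[
\cF(h_{r,e},w)-\cF(h_{r,e},0)=-\frac{r^4}{72}\int_\IS\Ric_M(x,x)^2+\cO(r^5)=-\frac{\pi}{135}|\cE|^2r^4+\cO(r^5).
\]
Adding \eqref{eq:F0} and using \eqref{eq:parity} gives the claim.
\end{proof}

For functions of the frame, let $\partial^{\mathrm h}_a$ be the derivative under parallel transport in the direction $e_a$. Let $\partial^{\mathrm v}_i$ be the derivative under the boost of $e_0$ towards $e_i$.

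\begin{lemma}\label{lem:gradient}
With $\kappa_1=(n+1)\kappa/\omega$ we have
\begin{gather*}
b_i=-\kappa_1r^q\big(\partial_i^{\mathrm v}\cW+\cO(r^2)\big),\qquad
c_i=-\kappa_1r^{q+1}\big(\partial_i^{\mathrm h}\cW+\cO(r^2)\big),\\
\mu=-\frac\kappa\omega\,r^{q+1}\big(\partial_0^{\mathrm h}\cW+\cO(r^2)\big).
\end{gather*}
\end{lemma}

\begin{proof}
Vary $e$ at fixed $r$ and let $\xi$ be the variation field of $\Omega(r,e)$, written in the chart $\Phi_{r,e}$. By \eqref{eq:var} and \eqref{eq:projected}, in the metric $\eta+h_{r,e}$,
\[
\delta F=\int_\Sigma\big((c\cdot x)\,\langle\xi,\nu\rangle+(\mu+b\cdot x)\,\xi^\perp\big).
\]
For the variation $r\partial^{\mathrm h}_a$ the Jacobi equation gives $\xi=\partial_a+\cO(r^2)$. For $\partial_i^{\mathrm v}$ we have $\xi=x^i\partial_t+\cO(r^2)$. Hence
\[
\big(r\partial_0^{\mathrm h}F,\ r\partial_i^{\mathrm h}F,\ \partial_i^{\mathrm v}F\big)=\Big(\omega\mu,\ \frac{\omega c_i}{n+1},\ \frac{\omega b_i}{n+1}\Big)+\cO(r^2)\big(|\mu|+|b|+|c|\big).
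\]
Lemma~\ref{lem:F} now shows that $\mu,b,c=\cO(r^q)$, and then gives the three formulas with absolute errors $\cO(r^{q+2})$. By \eqref{eq:parity} the errors for $c$ and $\mu$ are in fact $\cO(r^{q+3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]\
\step{Solving the reduced equations.}
Extend each observer $u$ near $\bar u(p)$ smoothly to a frame. By Lemma~\ref{lem:gradient} the map
\begin{equation}\label{eq:reduced}
(r,u)\mapsto-\kappa_1^{-1}\big(r^{-q}b,\ r^{-q-1}c\big)\in\R^{2n+2}
\end{equation}
is smooth and even in $r$. At $r=0$ it equals $(\partial_i^{\mathrm v}\cW,\partial_i^{\mathrm h}\cW)$. By Lemma~\ref{lem:observer} the first component vanishes exactly on the section $\bar u$, and its derivative along the fibers is invertible there. On this section $\partial_a^{\mathrm h}\cW=e_a(\rho)$, because the vertical derivative of $\cW$ vanishes. So there the second component is $D\rho$.

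Since $p$ is non-degenerate, the centers near $p$ form a curve $\Gamma(s)$ transverse to $\bar u^\perp$, and at $r=0$ the map \eqref{eq:reduced} is a submersion in $u$ with zero set $\bar u\circ\Gamma$. Let $e_i(s)$ be an orthonormal frame of $\bar u^\perp$ along $\Gamma$, and use $(s,y)\mapsto\exp_{\Gamma(s)}(y^ie_i(s))$ as coordinates near $p$. By the implicit function theorem the zeros of \eqref{eq:reduced} near $(0,\bar u(p))$ form a smooth family $(r,u(s,r))$, where $s$ is the coordinate of the base point. It is even in $r$, so that $u(s,r)=\bar u(\Gamma(s))+\cO(r^2)$. Let $\Omega_{s,r}$ be the corresponding balanced domains. Lemmas~\ref{lem:F} and~\ref{lem:gradient} give \eqref{eq:deficit}.

\step{The foliation property.}
In the coordinates $(s,y)$ the spheres $\Sigma_{s,r}$ have a smooth parametrization
\[
(s,r,x)\mapsto\big(s+\cO(r^2),\ rx+\cO(r^2)\big),\qquad x\in\IS .
\]
In the polar coordinates $(s,|y|,y/|y|)$ this becomes $(s+\cO(r^2),r+\cO(r^2),x+\cO(r))$, which is smooth up to $r=0$. On $\{r=0\}$ it is the identity and has invertible differential. Hence it is a diffeomorphism between neighborhoods of $\{0\}\times\{0\}\times\IS$ in $\R\times[0,\infty)\times\IS$. This proves the theorem.
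\end{proof}

\section{Construction of the Foliation at Infinity}\label{sec:infinity}

A large domain passes through the strong field region, so Lemma~\ref{lem:reduction} has to be replaced by a weighted version. Lemma~\ref{lem:laws} still determines the reduced equations.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix $\delta\in(1-\tau,\frac12)$ and $\beta\in(2\delta,1)$. If $\tau>\frac34$ we choose them with $\beta<\frac12$. All constants are independent of the large parameter $r$.

\step{The projected problem.}
Let $L_v$ be the boost with small velocity $v\in\R^3$. Let $\chi_0$ be a cut-off function on $M$ which is supported in the end, vanishes near $o$ and equals $1$ near infinity. Multiply the generator of $L_v$ by $\chi_0$, let $\Lambda_v$ be the time one map of the resulting vector field, and put $g_v=\Lambda_v^*g$ on $\{|t|<\theta\sigma/2\}$. For large $|x|$ we have $\Lambda_v=L_v$. Hence $g_v-\eta$ and all its $v$-derivatives have the decay of Definition~\ref{def:AF}.

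Let $M_r=M\setminus\{|x|>r\}$. We use small parameters $y=(\zeta,v,s)\in\R^3\times\R^3\times\R$ and put $\lambda=re^s$. For functions $f$ on $M_r$ and $\varphi$ on $\IS$ consider, in the metric $g_v$, the embedding
\[
M_r\ni x\mapsto\Big(f(x),\ x+\chi(|x|/r)\big[\lambda\big(\zeta+(1+\varphi(\hat x))\hat x\big)-r\hat x\big]\Big).
\]
Its second component is the identity on $M_{r/2}$. For $f=\varphi=0$ the boundary is mapped to the sphere of radius $\lambda$ around $\lambda\zeta$. We want to solve
\begin{equation}\label{eq:large}
\begin{gathered}
\tr k=0,\qquad\lambda P=\mu+b\cdot\hat x,\qquad\lambda H=2+c\cdot\hat x,\\
f(o)=0,\qquad\int_\IS\hat x^if(r\hat x)=\int_\IS\hat x^i\varphi=0 .
\end{gathered}
\end{equation}
Let $C^{j,\alpha}_\delta$ be the weighted H\"older space in which the $i$-th derivatives are measured against $\sigma^{\delta-i}$. We give $\mathbf U=(f,\varphi,\mu,b,c)$ the norm
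\[
\|\mathbf U\|=\|f\|_{C^{4,\alpha}_\delta(M_r)}+r^{1-\delta}\big(\|\varphi\|_{C^{4,\alpha}(\IS)}+|\mu|+|b|+|c|\big).
\]
We measure the interior equation in $C^{2,\alpha}_{\delta-2}(M_r)$ and the boundary equations in $r^{1-\delta}\|\cdot\|_{C^{2,\alpha}(\IS)}$.

In these norms the equations are given by a map of $(y,\mathbf U)$ whose derivatives of every order are bounded on a fixed ball around $0$. On a fixed compact part of $M$ this is clear. On a region $|x|\sim S$, including the one at the boundary, rescale by $1/S$. The metric becomes $\eta+\cO(S^{-\tau})$ and the unknown has size $S^{\delta-1}\|\mathbf U\|$. The rescaled equations are uniformly smooth, and for the metric $\eta$ and $\mathbf U=0$ they hold for all $y$. The norm multiplies them by $S^{1-\delta}$. Since $1-\delta-\tau<0$, the bounds follow. At $(y,\mathbf U)=(0,0)$ the interior equation holds exactly, and the error in the boundary equations has norm $\cO(r^{1-\delta-\tau})=o(1)$.

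\step{Uniform invertibility.}
Let $\mathcal L_r$ be the derivative in $\mathbf U$ at $(0,0)$. Its interior part is
\[
\big(\Delta_M-|k|^2-\Ric(\nn,\nn)\big)(\phi f),\qquad \phi=-g(\partial_t,\nn)>0 .
\]
Its boundary part differs by $\cO(r^{-\tau})$ in operator norm from that of \eqref{eq:L}, applied to $f(r\,\cdot)/r$. As in Lemma~\ref{lem:reduction}, $\mathcal L_r$ has index zero. Schauder estimates on $\IS$ and for the Dirichlet problem, together with interpolation, give
\[
\|\mathbf U\|\le C\big(\|\mathcal L_r\mathbf U\|+\sup\sigma^{-\delta}|f|\big).
\]
We claim that the last term can be omitted for large $r$. Otherwise there are $r_j\to\infty$ and bounded $\mathbf U_j$ with $\mathcal L_{r_j}\mathbf U_j\to0$, such that $\sigma^{-\delta}|f_j|$ attains its maximum $1$ at a point $x_j$. After passing to a subsequence there are three cases.
\begin{enum}
\item The $x_j$ are bounded. Then $\phi f_j$ converges to a solution $\psi\not\equiv0$ of
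\[
\Delta_M\psi=(|k|^2+\Ric(\nn,\nn))\psi
\]
on $M$, with $\psi=\cO(\sigma^\delta)$ and $\psi(o)=0$. On the end the Euclidean Laplacian of $\psi$ is $\cO(\sigma^{\delta-\tau-2})$. Since $-1<\delta-\tau<0$, the function $\psi$ differs by $\cO(\sigma^{\delta-\tau})$ from a harmonic function of sublinear growth. So it has a limit at infinity, which we may assume to be non-negative. The maximum principle gives $\psi\ge0$, and then $\psi(o)=0$ forces $\psi\equiv0$.
\item $|x_j|\to\infty$ and $|x_j|/r_j\to0$. Then $|x_j|^{-\delta}f_j(|x_j|\,\cdot)$ converges to a non-zero harmonic function on $\R^3\setminus\{0\}$ bounded by $|x|^\delta$. There is no such function.
\item $|x_j|/r_j$ is bounded below. Then $r_j^{-\delta}f_j(r_j\,\cdot)$ converges to a non-zero harmonic function on $\IB\setminus\{0\}$ bounded by $|x|^\delta$. It extends harmonically with value $0$ at the origin, so its mean over $\IS$ vanishes. With the limits of the other rescaled unknowns we obtain a non-zero element of the kernel of \eqref{eq:L} which satisfies the side conditions in \eqref{eq:projected}. This is impossible.
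\end{enum}
Thus $\mathcal L_r^{-1}$ is uniformly bounded. By the implicit function theorem, for large $r$ and $y$ in a fixed ball, \eqref{eq:large} has a unique solution $\mathbf U(y)$ in a fixed ball. It satisfies $\|\mathbf U(y)\|\le C|y|+o(1)$, and its $y$-derivatives of every order are bounded.

\step{The reduced equations.}
Extend $h_v=\chi_0(g_v-\eta)$ by zero across $|x|\le R_0$. Near infinity $G'(h_v)$ differs from the Einstein tensor of $g_v$ by quadratic terms, so it is $\cO(|x|^{-2-2\tau})$. By \eqref{eq:constraints} the integrals of $G'_{0a}(h_v)$ over $\{t=0\}$ are flux integrals at infinity. For $v=0$ they equal $(8\pi m,0)$, by the definition of ADM energy and momentum. Near infinity $h_v=L_v^*h_0$, and $G'(h_0)$ is divergence free. The divergence theorem between $\{t=0\}$ and its image under $L_v$ therefore gives
\begin{equation}\label{eq:charges}
\int_{\R^3}G'_{00}(h_v)=8\pi m\gamma,\qquad\int_{\R^3}G'_{0j}(h_v)=8\pi m\gamma\,v_j,\qquad\gamma=(1-|v|^2)^{-1/2}.
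\end{equation}

Next replace $f$ by $\chi_0f$ and $g_v$ by $\eta+h_v$. This changes the solution only over a fixed compact set. The height function is $\cO(\sigma^\delta)$ and $h_v=\cO(\sigma^{\delta-1})$, with the corresponding bounds on derivatives. Hence $\tr k$ differs from its linearization at the flat ball by $\cO(\sigma^{2\delta-3})$, and the volume element differs from its linear approximation by $\cO(\sigma^{2\delta-2})$. The compact set contributes $\cO(1)$ to the integrals of these errors.

Translate by $-\lambda\zeta$ and scale by $1/\lambda$. We are then in the situation of Lemma~\ref{lem:laws}, and each of the quantities
\begin{gather*}
\int_\IB|K'|,\qquad P'-\mu-b\cdot x,\qquad H'-c\cdot x,\qquad
\frac{|\Sigma|}{\lambda^2}-\frac{2|\Omega|}{\lambda^3}-\frac{4\pi}3-\cF'
\end{gather*}
is $\cO(r^{2\delta-2})$. For a polynomial $Q$, the integral over $\IB$ of $Q$ times the rescaled $G'_{0a}$ is
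\[
\frac1\lambda\int_{|x-\lambda\zeta|\le\lambda}Q\Big(\frac x\lambda-\zeta\Big)G'_{0a}(h_v)\,dx=\frac{Q(-\zeta)}\lambda\int_{\R^3}G'_{0a}(h_v)+\cO(r^{2\delta-2}).
\]
Lemma~\ref{lem:laws} and \eqref{eq:charges} now yield
\begin{align}
\lambda c&=6m\gamma\,\zeta+\cO(r^{2\delta-1}),\label{eq:largec}\\
\lambda b&=-3m\gamma\big((1-|\zeta|^2)v+2(\zeta\cdot v)\zeta\big)+\cO(r^{2\delta-1}),\label{eq:largeb}\\
|\Sigma|-\tfrac2\lambda|\Omega|&=\tfrac{4\pi}3\lambda^2-4\pi m\gamma(1-|\zeta|^2)\lambda+\cO(r^{2\delta}).\label{eq:largeF}
\end{align}
By the previous step, the $y$-derivatives of any order of the remainders in \eqref{eq:largec} and \eqref{eq:largeb} are $\cO(r^\delta)$. Interpolating between $C^0$ and $C^j$ for large $j$ shows that each of these derivatives is in fact $\cO(r^{\beta-1})$. Since $m\ne0$, for each small $s$ the equations $b=c=0$ have a unique solution $(\zeta,v)$ in a fixed small ball. This solution and all its $s$-derivatives are $\cO(r^{\beta-1})$.

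Applying $\Lambda_v$ we obtain a balanced domain of $g$ through $o$ with $H=2/\lambda$. It depends only on $\lambda=re^s$. Indeed, reparametrizing it over $M_\lambda$ preserves the side conditions and changes $\|\mathbf U\|$ by a bounded factor, so for small $|s|$ the two uniqueness statements apply. We get a smooth family $\Omega_\lambda$. For $s=0$ we have $y\to0$ and $\|\mathbf U\|\to0$, so it converges to $M$ on compact sets.

\step{The foliation and the mass.}
In the original coordinates, the point of $\Sigma_\lambda$ with parameter $\hat x$ is $(0,\lambda\hat x)+\cO(\lambda^\beta)$. The error keeps this order under up to four derivatives in $\log\lambda$ and $\hat x$. Since $\beta<1$, the $\Sigma_\lambda$ with large $\lambda$ foliate a spacelike graph $M'=\{t=\psi(x)\}$ with $\partial^I\psi=\cO(|x|^{\beta-|I|})$ for $|I|\le4$. This is i).

Write $|\Sigma_\lambda|=4\pi R^2$. Then $R-\lambda=\cO(\lambda^\delta)$, and \eqref{eq:largeF} gives
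\[
|\Omega_\lambda|-\tfrac{4\pi}3R^3=2\pi m\lambda^2-\tfrac{2\pi}3(R-\lambda)^2(2R+\lambda)+o(\lambda^2)=2\pi m\lambda^2+o(\lambda^2).
\]
This is ii).

Finally let $\beta<\frac12$. For some $\epsilon>0$ the metrics of $M'$ and $M$ differ by $\cO(|x|^{-1-\epsilon})$, and the second fundamental form of $M'$ is $\cO(|x|^{-3/2-\epsilon})$, with the corresponding decay of two derivatives. The energy and momentum densities of $M'$ are $\cO(|x|^{-3-\epsilon})$. So $M'$ is $C^2_{1/2+\epsilon}$-asymptotically Euclidean in the sense of \cite{CS}, with energy $m\neq0$. We use the following case of the uniqueness theorem in \cite[Section 6]{CS}. Given $C$, a sphere in such an end with sufficiently small positive constant space-time mean curvature is a leaf of the STCMC foliation if its area radius $R$, its coordinate center $z$ and its mean curvature $H_{M'}$ in $M'$ satisfy
\[
|z|\le CR^{1/2},\qquad R^{5/2}\le\min_\Sigma|x|^{5/2+\epsilon},\qquad\int_\Sigma H_{M'}^2-16\pi\le CR^{-1/2}.
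\]
The above estimates show that the $\Sigma_\lambda$ satisfy these conditions. This proves iii).
\end{proof}

\begin{remark}
Equation \eqref{eq:largec} is the usual mechanism by which the mass centers large CMC spheres. Equation \eqref{eq:largeb} has no Riemannian counterpart. It shows that the mass also forces the domains into the rest frame of the system.
\end{remark}

\section{Uniqueness and Nonexistence}\label{sec:unique}

We use the following theorem of Ros \cite[Theorem 1]{Ros}. If $\Omega$ is a compact connected Riemannian $(n+1)$-manifold with $\Ric\ge0$ whose boundary $\Sigma$ has $H>0$, then $n\int_\Sigma H^{-1}\ge(n+1)|\Omega|$. Equality holds only if $\Omega$ is isometric to a Euclidean ball.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply \eqref{eq:var} to $\xi=\partial_t$. The first identity gives $\int_\Sigma\eta(\xi,\nu)=0$, and the second then gives $P\int_\Sigma\xi^\perp=0$. Since $\xi^\perp>0$, we have $P=0$. For the position vector field, \eqref{eq:var} now gives $n|\Sigma|=(n+1)H|\Omega|$. In particular $H>0$. Since $\tr k=0$, the Gauss equation reads $\Ric_\Omega(V,V)=|k(V,\cdot)|^2\ge0$. So Ros's inequality applies and is an equality. Hence $\Omega$ is isometric to a Euclidean ball, and $\Ric_\Omega=0$ implies $k=0$. The immersion is therefore a local isometry from a ball into a spacelike hyperplane, that is, a rigid motion.
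\end{proof}

\begin{lemma}\label{lem:modulation}
Let $g_j\to\eta$ smoothly on compact subsets of $\R^{n+2}$. Let $\Omega_j$ be balanced for $g_j$ and converge smoothly to a round ball. Then for large $j$ we have $\Omega_j=\Omega(r_j,e_j)$ with respect to $g_j$. Here $r_j=n/H(\Sigma_j)$ tends to the radius of the ball, and the frames $e_j$ tend to a frame at its center whose timelike vector is its normal.
\end{lemma}

\begin{proof}
We may assume that the ball is $\{0\}\times\IB$. For small $z=(z^0,z')\in\R^{n+2}$ and $v\in\R^{n+1}$, boost the standard frame at $z$ by $v$ and orthonormalize it with respect to $g_j$. In the associated chart $\Phi_{r_j,e}$ the domain $\Omega_j$ is the image of $X_w$ for some $w=w_j(z,v)$. As $j\to\infty$ this converges smoothly to the corresponding function for the flat ball, which is
\[
f=-z^0-v\cdot x,\qquad\varphi=-z'\cdot x
\]
up to terms quadratic in $(z,v)$. So in the limit, the map that sends $(z,v)$ to the integrals in \eqref{eq:projected} has a non-degenerate zero at the origin. For large $j$ it therefore has a zero $(z_j,v_j)\to0$. There $w_j\to0$, and $w_j$ solves \eqref{eq:projected} with $b=c=0$ and $\mu\to0$. The claim follows from uniqueness in Lemma~\ref{lem:reduction}.
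\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
It suffices to show that every subsequence has a further subsequence for which the claims hold.

\step{Rescaling.}
Complete $\nn(q_j)$ to a frame $e$ and work in the chart $\Phi_{d_j,e}$ with the metric $g_j=\eta+h_{d_j,e}$. Since $d_j\nn(q_j)\to0$, Lemma~\ref{lem:boost} shows that $g_j\to\eta$ smoothly on compact sets. Now $\Omega_j$ has diameter $1$, it passes through the origin with normal $\partial_t$, and $|k|$ and $|B|$ are bounded. Along a unit speed curve in $\Omega_j$, and as long as the curve stays in a given compact set, the time component $\nn^0$ of the normal satisfies
\[
|(\nn^0)'|\le C\nn^0+o(1)(\nn^0)^2,
\]
and the coordinate speed is at most $C\nn^0$. Hence the $\Omega_j$ stay in a fixed compact set and have bounded normals. By the Gauss equation their curvature is bounded and $\Ric_{\Omega_j}\ge-o(1)$.

\step{A lower bound for the mean curvature.}
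The first identity in \eqref{eq:var}, applied to the position field, gives $|\Omega_j|\le C|\Sigma_j|$. For $\xi=\partial_t$ both divergences in \eqref{eq:var} are $o(1)$. As $H$ is bounded, we obtain $P\int_{\Sigma_j}\xi^\perp=o(|\Sigma_j|)$, and so $P\to0$. Using the position field again,
\[
(n+o(1))|\Sigma_j|=(n+1+o(1))\,H\,|\Omega_j| .
\]
Hence $H\ge c_0>0$ for large $j$.

\step{The domains do not collapse.}
Let $\iota_j$ be the largest number such that the inward normal exponential map embeds $\Sigma_j\times[0,\iota_j)$ into $\Omega_j$. The curvature bounds give a uniform lower bound for the focal distance of $\Sigma_j$. Suppose that $\iota_j$ is smaller than this bound. Then two different normal geodesics of length $\iota_j$ end at the same point $z$. Near $z$ they define two smooth distance functions $\ell_1,\ell_2$ from pieces of $\Sigma_j$. By the Riccati equation,
\[
\Delta\ell_1,\ \Delta\ell_2\le-H+o(1)<0 .
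\]
Their gradients differ at $z$, so $\{\ell_1=\ell_2\}$ is a smooth hypersurface near $z$. By the definition of $\iota_j$, the restriction of $\ell_1+\ell_2$ to it has a minimum at $z$. The vector $\nabla(\ell_1+\ell_2)$ is orthogonal to $\nabla(\ell_1-\ell_2)$, hence tangent to the hypersurface, and so it vanishes at $z$. Thus the Hessian of $\ell_1+\ell_2$ at $z$ is non-negative in the tangential directions. It vanishes in the normal direction $\nabla\ell_1=-\nabla\ell_2$. This gives $\Delta(\ell_1+\ell_2)(z)\ge0$, a contradiction. So $\Sigma_j$ has a collar of uniform width.

\step{Convergence to a ball.}
It follows that $\Omega_j$ is covered by a bounded number of pieces of uniform size, each of which is a uniformly spacelike $C^{1,1}$ graph over a ball or over one side of a $C^{1,1}$ hypersurface in a ball, with uniform bounds. The mean curvature vector of $\Sigma_j$ is $-H\nu+P\nn$, which is uniformly Lipschitz because $H$ and $P$ are constant. Write $\Sigma_j$ locally as a graph over its tangent plane. Schauder estimates for the resulting system, whose principal part is diagonal, bound it in $C^{2,\alpha}$. The Dirichlet problem for the equation $\tr k=0$ then bounds $\Omega_j$ in $C^{2,\alpha}$ up to the boundary. Now $\nu$ and $\nn$ are bounded in $C^{1,\alpha}$, and iteration gives bounds of all orders.

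A subsequence therefore converges smoothly to a balanced domain in Minkowski space. By Theorem~\ref{thm:A} this is a round ball. By Lemma~\ref{lem:modulation},
\[
\Omega_j=\Omega(r_j,e_j),\qquad b(r_j,e_j)=c(r_j,e_j)=0,
\]
where we have returned to the original metric. The base points $p_j$ of $e_j$ tend to $p$. The timelike vectors $u_j$ of $e_j$ satisfy $r_ju_j\to0$, because $r_ju_j$ is the image of a bounded vector under the differential of $\Phi_{d_j,e}$.

\step{The boost is bounded.}
In case (V) the $u_j$ are bounded by assumption. In case (M) write $u_j=\cosh\beta_j\,\bar u(p_j)+\sinh\beta_j\,V_j$ with $\beta_j\ge0$ and a unit vector $V_j\perp\bar u(p_j)$. Put $\gamma_j=\cosh\beta_j$, so that $\gamma_jr_j\to0$. The multiplier $b$ is a $C^2$ function of $h$, and its derivative at $0$ is given by \eqref{eq:law3} with $K'=0$. With Lemma~\ref{lem:boost} we obtain, for a constant $C_n>0$,
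\[
0=b_i=-C_n\,r_j^2\,G\big(u_j,(e_j)_i\big)+\cO\big((\gamma_jr_j)^3\big).
\]
So the restriction of $G(u_j,\cdot)$ to $u_j^\perp$ has norm $o(\gamma_j^2)$. On the other hand, differentiating \eqref{eq:boostG} shows that this norm is at least $c_1\sinh\beta_j\cosh\beta_j$ with $c_1>0$. Hence $\tanh\beta_j\to0$.

\step{Conclusion.}
In both cases we may now assume that $u_j\to u_\infty$, and then also $\nn(q_j)\to u_\infty$. Lemma~\ref{lem:gradient} gives $\partial_i^{\mathrm v}\cW=\partial_i^{\mathrm h}\cW=0$ at $u_\infty$. So $u_\infty=\bar u(p)$ and $D\rho(p)=0$, which is i). If $p$ is non-degenerate, then all zeros of \eqref{eq:reduced} near $(0,\bar u(p))$ belong to the family $(r,u(s,r))$. This proves ii).
\end{proof}

\section{Physical Relevance}\label{sec:physics}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $e$ range over a compact set of Minkowski frames with base points $z$, orthonormalized with respect to $g_\eps$, and let $|r|\le R$. For small $\eps$, Lemma~\ref{lem:reduction} applies to all the corresponding $h_{r,e}$. The multipliers $b$ and $c$ are smooth in $(\eps,r,e)$ and vanish for $\eps=0$. They are $\cO(r^2)$, and $c$ is odd in $r$. So $b/(\eps r^2)$ and $c/(\eps r^3)$ are smooth, also at $\eps=0$ and $r=0$. The linearized Einstein tensor of $\partial_\eps h_{r,e}|_{\eps=0}$ at $(0,x)$ is $r^2T(z+rx^le_l)$. By Lemma~\ref{lem:laws}, at $\eps=0$,
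\begin{equation}\label{eq:weak}
\begin{split}
\frac{b_i}{\eps r^2}&=-\frac{n+1}{2\omega}\int_\IB\big((1-|x|^2)\delta_{ij}+2x^ix^j\big)\,T_{0j}(z+rx^le_l)\,dx,\\
\frac{c_i}{\eps r^3}&=-\frac{n+1}{2\omega}\int_\IB(1-|x|^2)\,(\partial_iT_{00})(z+rx^le_l)\,dx,
\end{split}
\end{equation}
with components taken in the frame $e$. For $r>0$ these expressions are non-zero multiples of those in \eqref{eq:moments}. The first claim of i) now follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:modulation}. The second follows from the implicit function theorem.

For ii) take $z\in\{t=0\}$ and let $e$ be the standard frame boosted by $v$. At $v=0$ the first integral in \eqref{eq:weak} vanishes for all $z$, and the second is the gradient of
\[
I_r(z)=\int_\IB(1-|x|^2)\,\varrho(z+rx)\,dx .
\]
Choose $a'>0$ so small that $|x|^2+a|z+rx|^2\ge a'|z|^2$ for $0\le r\le R$. The function $\log(1-|x|^2)+|x|^2$ is concave. Hence $(1-|x|^2)_+\,\varrho(z+rx)\,e^{a'|z|^2}$ is log-concave in $(x,z)$. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pre}, so $e^{a'|z|^2}I_r$ is log-concave. Therefore $I_r$ has exactly one critical point $z(r)$ in $\{I_r>0\}$, and this is a non-degenerate maximum. In particular $z(r)$ is smooth on $[0,R]$. The point $z(0)$ is the maximum point of $\varrho$. If $r\ge\diam\supp\varrho$, the ball of radius $r$ around the Newtonian center of mass contains $\supp\varrho$, so this center is $z(r)$.

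At $(z(r),0)$ the $v$-derivative of the first integral in \eqref{eq:weak} is the positive definite matrix
\[
\int_\IB\big((1-|x|^2)\delta_{ij}+2x^ix^j\big)\varrho(z(r)+rx)\,dx .
\]
So the derivative of \eqref{eq:weak} in $(z,v)$ is block triangular and invertible for all $r\in[0,R]$. For small $\eps$ the implicit function theorem gives a smooth curve of zeros of $(b/(\eps r^2),c/(\eps r^3))$, defined on $[0,R]$ and within $\cO(\eps)$ of $(z(r),0)$. For small $\eps>0$ condition (M) holds near $z(0)$, because $\varrho(z(0))>0$. By Lemma~\ref{lem:gradient} the end point at $r=0$ is a center.
\end{proof}

We finish by comparing $D\rho$ with the $1$-form \eqref{eq:AST} of \cite{MP}.

\begin{proposition}\label{prop:gauge}
Let $u$ be an observer at a point $p$ of an arbitrary space-time, and consider spacelike hypersurfaces through $p$ with normal $u$.
\begin{enum}
\item Every covector on $u^\perp$ occurs as $\AST(p)$ for some such hypersurface.
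\item If $k(p)=0$, then $\AST(V)=n\,(\nabla_VG)(u,u)$ at $p$. If moreover \textup{(M)} holds and $u=\bar u(p)$, then $\AST(p)=n\,D\rho(p)$.
\end{enum}
\end{proposition}

\begin{proof}
Part ii) follows from \eqref{eq:AST} and the constraint $\Sc=2G(\nn,\nn)+|k|^2-(\tr k)^2$.

For i) fix a trace free symmetric $2$-tensor $k_0\ne0$ on $u^\perp$. In normal coordinates consider the graphs
\[
t=\tfrac12k_0(x,x)+\tfrac16S(x,x,x),
\]
where $S$ is a trace free symmetric $3$-tensor. At $p$ we have $k=k_0$, and both $\nabla k-S$ and $d(G(\nn,\nn))$ are independent of $S$. By \eqref{eq:AST} and the constraint,
\[
\AST(p)_l=\Big(n+\frac6{n+5}\Big)(k_0)_{ij}S_{ijl}+(\text{terms independent of }S).
\]
Suppose that a vector $V$ satisfies $(k_0)_{ij}V_lS_{ijl}=0$ for all $S$. Then the cubic $k_0(x,x)\,V\cdot x$ is orthogonal to all harmonic cubics, so it is divisible by $|x|^2$. This polynomial is irreducible and does not divide $k_0(x,x)$, so $V=0$. Hence $S\mapsto\AST(p)$ is onto.
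\end{proof}

\begin{remark}\
\begin{enum}
\item For a perfect fluid with positive sum of density and pressure, $\bar u$ is the fluid velocity and $\rho$ is its density. Theorems~\ref{thm:B} and~\ref{thm:C} then say that small balanced domains move with the fluid and surround the points where its density is critical in the rest space of the fluid.
\item The authors of \cite{JSS} ask for a natural choice of small balls in vacuum whose area deficit is proportional to the Bel--Robinson energy. By Lemma~\ref{lem:F} the variational choice does not have this property. The coefficient $3|\cE|^2+4|\cB|^2$ does, however, differ from $\frac72(|\cE|^2+|\cB|^2)$ only by a term that is independent of the observer.
\item Our results do not cover small spheres in algebraically special vacuum regions, where Lemma~\ref{lem:observer} fails, nor large spheres in slices with inner boundaries. A single family joining a center to the center of mass is obtained only in the weak field setting of Theorem~\ref{thm:E}.
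\end{enum}
\end{remark}

\appendix

\section{Normal Coordinates in Boosted Frames}

\begin{lemma}\label{lem:boost}
Fix a smooth orthonormal frame field $\bar e$ on a compact neighborhood of $p$. Let $e$ be a frame at a point of this neighborhood, and let $\gamma=-g(e_0,\bar e_0)$. On every compact subset of $\R^{n+2}$ and in every $C^j$ norm, as $\gamma r\to0$,
\[
h_{r,e}=\cO\big((\gamma r)^2\big),\qquad G'_{ab}(h_{r,e})=r^2G(e_a,e_b)+\cO\big((\gamma r)^3\big).
\]
\end{lemma}

\begin{proof}
Let $y$ be normal coordinates for the frame $\bar e$ at the base point of $e$. We first recall Riemann's form of the metric,
\begin{equation}\label{eq:riemann}
g_y(Y,Y)=\eta(Y,Y)+S_y(y\wedge Y,\,y\wedge Y),
\end{equation}
where $S_y$ is a quadratic form on $2$-vectors that depends smoothly on $y$ and on the base point. The left hand side equals $\eta(J(1),J(1))$, where $J$ is the Jacobi field along $s\mapsto sy$ with $J(0)=0$ and $J'(0)=Y$, written in a parallel frame. It satisfies $J''=\mathcal R_{sy}(y\wedge J)\,y$, where the curvature $\mathcal R$ maps $2$-vectors to skew endomorphisms. So $y\wedge J$ solves a linear equation with initial data $0$ and $y\wedge Y$. Hence $J(1)=Y+Ay$, where $A$ is skew, linear in $y\wedge Y$ and smooth in $y$. Both $\eta(Ay,Y)$ and $\eta(Ay,Ay)$ are quadratic in $y\wedge Y$, which gives \eqref{eq:riemann}.

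Let $\Lambda$ be the Lorentz transformation taking $\bar e$ to $e$. Its singular values are $e^{\beta},1,\dots,1,e^{-\beta}$ with $\cosh\beta=\gamma$. So it has norm at most $2\gamma$ both on vectors and on $2$-vectors. For $X\in\R^{n+2}$,
\[
(h_{r,e})_X(Y,Y)=r^2\,S_{r\Lambda X}\big(\Lambda(X\wedge Y),\,\Lambda(X\wedge Y)\big).
\]
This proves the first estimate. Replacing $S_{r\Lambda X}$ by $S_0$ changes $h_{r,e}$ by $\cO((\gamma r)^3)$ in $C^j$. What remains is the quadratic Taylor polynomial of $h_{r,e}$, whose linearized Einstein tensor is the constant $r^2G(e_a,e_b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} R.~Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

\bibitem{BCO} R.~Bartnik, P.~T. Chru\'sciel, and N.~\'O~Murchadha, \emph{On maximal surfaces in asymptotically flat space-times}, Comm. Math. Phys. \textbf{130} (1990), 95--109.

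\bibitem{BJ} H.~L. Bray and J.~L. Jauregui, \emph{Time flat surfaces and the monotonicity of the spacetime Hawking mass}, Comm. Math. Phys. \textbf{335} (2015), 285--307.

\bibitem{CG} R.~Capovilla and J.~Guven, \emph{Extended objects with edges}, Phys. Rev. D \textbf{55} (1997), 2388--2393.

\bibitem{CM} C.~Cederbaum and J.~Metzger, \emph{Geometrically defined asymptotic coordinates in General Relativity}, arXiv:2604.07168.

\bibitem{CS} C.~Cederbaum and A.~Sakovich, \emph{On center of mass and foliations by constant spacetime mean curvature surfaces for isolated systems in General Relativity}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 214.

\bibitem{EK} M.~Eichmair and T.~Koerber, \emph{Foliations of asymptotically flat manifolds by stable constant mean curvature spheres}, J. Differential Geom. \textbf{128} (2024).

\bibitem{FST} X.-Q. Fan, Y.~Shi, and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown--York mass}, Comm. Anal. Geom. \textbf{17} (2009), 37--72.

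\bibitem{GJK} H.-P. Gittel, J.~Jezierski, and J.~Kijowski, \emph{On the existence of rigid spheres in four-dimensional spacetime manifolds}, Vietnam J. Math. \textbf{44} (2016), arXiv:1508.07872.

\bibitem{Gray} A.~Gray, \emph{The volume of a small geodesic ball of a Riemannian manifold}, Michigan Math. J. \textbf{20} (1973), 329--344.

\bibitem{HMR} O.~Hijazi, S.~Montiel, and S.~Raulot, \emph{An Alexandrov theorem in Minkowski spacetime}, arXiv:1909.04900.

\bibitem{Hui} G.~Huisken, \emph{An isoperimetric concept for mass and quasilocal mass}, Oberwolfach Rep. \textbf{3} (2006), 87--88.

\bibitem{HY} G.~Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.

\bibitem{Jac} T.~Jacobson, \emph{Entanglement equilibrium and the Einstein equation}, Phys. Rev. Lett. \textbf{116} (2016), 201101.

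\bibitem{JSS} T.~Jacobson, J.~M.~M. Senovilla, and A.~J. Speranza, \emph{Area deficits and the Bel--Robinson tensor}, Classical Quantum Gravity \textbf{35} (2018), 085005.

\bibitem{KW} K.~Kr\"oncke and M.~Wolff, \emph{Foliations of asymptotically Schwarzschildean lightcones by surfaces of constant spacetime mean curvature}, arXiv:2412.17563.

\bibitem{Met} J.~Metzger, \emph{Foliations of asymptotically flat 3-manifolds by 2-surfaces of prescribed mean curvature}, J. Differential Geom. \textbf{77} (2007), 201--236.

\bibitem{MP} J.~Metzger and A.~Pe\~nuela Diaz, \emph{Local space time constant mean curvature and constant expansion foliations}, arXiv:2207.14025.

\bibitem{MS} F.~Morgan and I.~M.~C. Salavessa, \emph{The isoperimetric problem in higher codimension}, Manuscripta Math. \textbf{142} (2013), 369--382.

\bibitem{PX} F.~Pacard and X.~Xu, \emph{Constant mean curvature spheres in Riemannian manifolds}, Manuscripta Math. \textbf{128} (2009), 275--295.

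\bibitem{PD} A.~Pe\~nuela Diaz, \emph{Curvature inequalities and rigidity for constant mean curvature and spacetime constant mean curvature surfaces}, arXiv:2603.16707.

\bibitem{Pre} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Ros} A.~Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{Ten} J.~Tenan, \emph{Foliations by constant spacetime mean curvature surfaces for asymptotically hyperboloidal initial data sets}, arXiv:2607.02244.

\bibitem{WWZ} M.-T. Wang, Y.-K. Wang, and X.~Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. \textbf{105} (2017), 249--290.

\bibitem{Ye} R.~Ye, \emph{Foliation by constant mean curvature spheres}, Pacific J. Math. \textbf{147} (1991), 381--396.

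\end{thebibliography}

\end{document}
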